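# Singularity categories of arbitrary monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhu proved that the graded singularity category of a Gorenstein monomial algebra has a tilting object and is the derived category of a representation-finite hereditary algebra. We treat all finite-dimensional monomial algebras. The graded singularity category is always obtained from the derived category of an explicit hereditary algebra of type $\mathbb A$ by inverting one explicit endofunctor. We determine exactly when it is itself a derived category of type $\mathbb A$, and exactly when it has a tilting object.

## 1. Introduction

Let $K$ be any field and $A=KQ/I$ a finite-dimensional monomial algebra, graded by path length. Paths are composed from left to right, and modules are finite-dimensional right modules. We write $D_{sg}(A)$ and $D^{\mathbb Z}_{sg}(A)$ for the ungraded and graded singularity categories. The *shift* is $[1]$, and the *degree shift* is given by $M\langle d\rangle_i=M_{i-d}$.

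### Previous results

For Gorenstein $A$, Lu and Zhu [LZ] proved that $D^{\mathbb Z}_{sg}(A)$ has a tilting object and is the bounded derived category of a representation-finite hereditary algebra. They raised the question of when a graded singularity category has a tilting object.

Honma and Usui [HU] sharpened this, building on [CSZ]. For any monomial algebra, the stable category of graded Gorenstein projective modules is a derived category of type $\mathbb A$. Its ungraded version is the stable category of a self-injective Nakayama algebra. These categories are the whole singularity categories only when $A$ is Gorenstein.

Without the Gorenstein hypothesis, explicit descriptions are known for radical square zero algebras [C1, Sm, CY], quadratic monomial algebras [C2] (see also [Bo]) and Nakayama algebras [CYe, Sh]. There is also a dg Leavitt algebra model [CW], which applies to all bound quiver algebras and makes no use of monomiality.

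### New results

Fix $L\ge2$ such that every path of length $L$ lies in $I$. Let $\Delta$ be the quiver whose vertices are the paths of length $L$ in $Q$, with one arrow
$$\alpha_0\cdots\alpha_{L-1}\longrightarrow\alpha_1\cdots\alpha_L$$
for each path $\alpha_0\cdots\alpha_L$. For $u\in\Delta_0$, let $\ell(u)$ be the length of the shortest prefix of $u$ that lies in $I$. Put
$$H=\prod_{u\in\Delta_0}K\mathbb A_{\ell(u)-1},$$
with linear orientations. Label the indecomposable projective $H$-modules $E(u,j)$, $0<j<\ell(u)$, so that there are canonical maps $E(u,j)\to E(u,j')$ for $j\geq j'$. Read $E(u,0)$ and $E(u,\ell(u))$ as zero. Define
$$\Phi E(u,j)=\bigoplus_{a:u\to v}\big(E(v,\ell(u)-1)\longrightarrow E(v,j-1)\big),\tag{1.1}$$
a complex in degrees $-1,0$. On a canonical map, $\Phi$ is the identity in degree $-1$ and canonical in degree $0$. Taking total complexes makes $\Phi$ a triangle endofunctor of $D^b(H)=K^b(\operatorname{proj}H)$.

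Let $D^b(H)[\Phi^{-1}]$ be the direct limit of copies of $D^b(H)$ along $\Phi$. Its objects are pairs $(X,d)$ with $d\in\mathbb Z$, and
$$\operatorname{Hom}((X,d),(Y,e))=\varinjlim_n\operatorname{Hom}(\Phi^{n-d}X,\Phi^{n-e}Y).$$
Its triangles are those isomorphic to images of triangles under the functors $(-,d)$.

**Theorem A.** *For every monomial algebra $A$ there is a triangle equivalence*
$$D^{\mathbb Z}_{sg}(A)\simeq D^b(H)[\Phi^{-1}]$$
*under which $\langle-1\rangle$ corresponds to $\Phi$. As a $K$-linear category with shift, $D_{sg}(A)$ is equivalent to the corresponding orbit category. Its objects are those of $D^b(H)$, and its morphism spaces are*
$$\bigoplus_{i\in\mathbb Z}\ \varinjlim_n\operatorname{Hom}_{D^b(H)}(\Phi^nX,\Phi^{n+i}Y).$$

The *syzygy quiver* $\Sigma(A)$ (compare [Ci]) has as vertices the nontrivial paths not in $I$. It has an arrow $p\to q$, of *weight* $|q|$, when $pq$ is a path in $I$ with no proper prefix in $I$. Its *core* is the full subquiver on the vertices that lie on a bi-infinite path. One obtains the core by repeatedly deleting sinks and sources.

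**Theorem B.** *The following are equivalent.*

1. *The core of $\Sigma(A)$ is a disjoint union of oriented cycles.*
2. *$D_{sg}(A)$ is Hom-finite.*
3. *$D^{\mathbb Z}_{sg}(A)$ is Hom-finite.*
4. *$D^{\mathbb Z}_{sg}(A)$ is triangle equivalent to the bounded derived category of a finite product of path algebras of type $\mathbb A$.*
5. *$D_{sg}(A)$ is triangle equivalent to the stable category of a self-injective Nakayama algebra.*

The algebras in (4) and (5) are given explicitly in (5.1). Gorenstein algebras satisfy (2) by [Bu], and the bounded derived category of a finite-dimensional algebra is Hom-finite. So Theorem B contains the theorem of Lu and Zhu and identifies exactly the monomial algebras for which their derived equivalence holds.

**Theorem C.** *The existence of a tilting object in $D^{\mathbb Z}_{sg}(A)$, and likewise of a silting object, is equivalent to an explicit combinatorial condition (Theorem 6.3). The condition is decidable and independent of $K$. If a connected component of the core contains two oriented cycles of different mean weight, there is no silting object.*

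Section 7 gives examples of the three behaviours beyond the Gorenstein case: Hom-finite, Hom-infinite with a tilting object, and without a silting object.

The quiver $\Delta$ is the higher block presentation from symbolic dynamics [LM]. The second step of §5 uses the resolution quiver, as in [Rin, Sh]. The coordinates in §6 reflect the paracyclic symmetry of type $\mathbb A$; compare [DK].

## 2. Preliminaries

For a graded or ungraded module $M$ over a finite-dimensional algebra, the projective cover gives an isomorphism $\partial:M\to\Omega M[1]$ in the singularity category. By [KV] and [Be, Corollary 3.9], every object is isomorphic to a shift of a module, and via $\partial$,
$$\operatorname{Hom}_{sg}(M,M')=\varinjlim_n\underline{\operatorname{Hom}}(\Omega^nM,\Omega^nM').\tag{2.1}$$
We use four consequences.

* **(S1)** A module vanishes in the singularity category if and only if it has finite projective dimension.
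* **(S2)** Idempotents split. Indeed, an idempotent is represented by an idempotent of some $\underline{\operatorname{End}}(\Omega^nM)$, and this lifts to $\operatorname{End}(\Omega^nM)$.
* **(S3)** For graded modules, $\operatorname{Hom}_{D_{sg}}(M,M')=\bigoplus_d\operatorname{Hom}_{D^{\mathbb Z}_{sg}}(M,M'\langle d\rangle)$.
* **(S4)** An exact, fully faithful functor between module categories that preserves projectives is fully faithful on singularity categories. Indeed, it is fully faithful on stable categories and commutes with $\Omega$ there.

The following argument is due to Rickard [Ric].

**Lemma 2.1.** *A full triangle functor $F$ that sends nonzero objects to nonzero objects is faithful.*

*Proof.* By considering cones, $F$ reflects isomorphisms. Suppose $Ff=0$, and take a triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$. Then $Fg$ is a split monomorphism, so $F(hg)=1$ for some $h$. Thus $hg$ is invertible, and $gf=0$ gives $f=0$. ∎

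Now let $A$ be monomial. For a vertex $p$ of $\Sigma(A)$, the path basis gives an exact sequence
$$0\to\bigoplus_{p\to q}qA\to e_{t(p)}A\xrightarrow{\ p\cdot\ }pA\to0.\tag{2.2}$$
Let $M_p$ be $pA$ regraded so that $p$ has degree $0$. Then in $D^{\mathbb Z}_{sg}(A)$,
$$M_p\cong\bigoplus_{p\to q}M_q\langle|q|\rangle[1].\tag{2.3}$$
By (S1), $M_p$ is nonzero there if and only if an infinite path of $\Sigma(A)$ starts at $p$.

**Lemma 2.2.** *(i) $\operatorname{Hom}_A(pA,qA)$ is spanned by homomorphisms of the form $p\mapsto qr$, with $r$ a path.*

*(ii) Every object of $D^{\mathbb Z}_{sg}(A)$ is a finite sum of objects $M_p\langle d\rangle[n]$ with $p$ in the core. The same holds in $D_{sg}(A)$ without degree shifts. In particular, the forgetful functor is dense.*

*Proof.* (i) A homomorphism is an element of $qAe_{t(p)}$ killed by every path that kills $p$. Right multiplication by a path takes distinct basis paths to distinct basis paths or to zero. So this space is spanned by paths.

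(ii) By [ZH], every second syzygy over $A$ is a direct sum of modules $pA$. The graded version follows, because an indecomposable graded module is indecomposable as a module and is determined by that module up to degree shift [GG]. Apply (2.3) as many times as $\Sigma(A)$ has vertices. Every resulting vertex is reachable from an oriented cycle, so the nonzero summands belong to the core. ∎

All homomorphisms written down in §§3 and 5 are homogeneous. The arguments there apply to both singularity categories, and we usually suppress degree shifts.

## 3. Reduction to locally truncated algebras

Call a morphism of finite quivers $\pi:Q'\to Q$ a *backward covering* if, for each vertex $u$ of $Q'$, it maps the arrows ending at $u$ bijectively to the arrows ending at $\pi u$. A path $p$ ending at $\pi u$ then has a unique lift $(p,u)$ ending at $u$.

The *pullback* of $A$ is the monomial algebra
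$$B=KQ'/(\text{paths whose image lies in }I).$$
Sending a path to the sum of its lifts defines a graded algebra homomorphism $\lambda:A\to B$, with $\lambda(p)e_u=(p,u)$. As left $A$-modules, $Be_u\cong Ae_{\pi u}$. Hence $G=-\otimes_AB$ is exact. It preserves projectives, so it induces triangle functors on both singularity categories. Moreover,
$$G(pA)=pB:=\lambda(p)B=\bigoplus_{\pi u=t(p)}(p,u)B.\tag{3.1}$$

The quiver $\Delta$ of §1 is a backward covering of $Q$, by $u\mapsto s(u)$ on vertices and $\alpha_0\cdots\alpha_L\mapsto\alpha_0$ on arrows. A path of length $n$ from $u$ in $\Delta$ is a path of length $n+L$ in $Q$ beginning with $u$, and its image is its prefix of length $n$. So the pullback is
$$B=K\Delta\Big/\bigoplus_u e_u\mathfrak m^{\ell(u)},\tag{3.2}$$
where $\mathfrak m$ is the arrow ideal. The definition of $\ell$ gives
$$\ell(u)\ge2,\qquad \ell(u)\le\ell(v)+1\quad\text{for each arrow }u\to v.\tag{3.3}$$
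For any finite quiver $\Delta$ and any function $\ell$ satisfying (3.3), we call (3.2) a *locally truncated algebra*.

**Proposition 3.1.** *For the quiver $\Delta$ of §1, $G$ induces triangle equivalences $D_{sg}(A)\simeq D_{sg}(B)$ and $D^{\mathbb Z}_{sg}(A)\simeq D^{\mathbb Z}_{sg}(B)$.*

*Proof.* **Nonzero objects.** Since $\lambda$ maps the radical into the radical, $G$ preserves minimal projective resolutions. Let $P_\bullet$ be an infinite minimal resolution over $A$. Each indecomposable summand of $P_{m+1}$ has a nonzero radical map to a summand of $P_m$. Starting from $P_{n+L}$, we find a summand $e_iA$ of $P_n$ such that a path of length $L$ starts at $i$. Then $G(e_iA)\neq0$. So $GP_n\ne0$ for all $n$, and (S1) applies.

**Fullness.** Call a morphism *liftable* if its class in the singularity category is in the image of $G$. By (2.1) and [ZH], it suffices to show that every homomorphism $\varphi:pB\to qB$ is liftable. Apply $G$ to the sequences (2.2) and extend $\varphi$ to a map between them. Since $G$ respects $\partial$, the map $\varphi$ is liftable if the induced map on kernels is.

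For a path $z$ of $Q$ with $|z|\le L$, let $\varepsilon_z$ be the sum of the $e_u$ such that $u$ begins with $z$. For a path $p'\notin I$,
$$\varepsilon_z\lambda(p')=\begin{cases}\lambda(p')\varepsilon_{z'}&\text{if }z=p'z',\\ \lambda(p')&\text{if }z\text{ is a prefix of }p',\\0&\text{otherwise.}\end{cases}\tag{3.4}$$

For $s(z)=t(p)$, let $\theta_{p,z}$ be the projection of $pB$ onto the summands $(p,u)B$ with $u$ beginning with $z$. We show by induction on $|z|$ that $\theta_{p,z}$ is liftable. For $|z|=0$ it is the identity. For $|z|>0$ it is covered by left multiplication by $\varepsilon_z$. By (3.4), this acts on each summand $p'B$ of the kernel as $0$, as $1$, or as $\theta_{p',z'}$ with $|z'|<|z|$. This completes the induction.

By Lemma 2.2(i) for $B$, we may assume that $\varphi$ sends one lift $(p,u)$ to a path $(qr,u)$ and all other lifts to zero. Then $\varphi$ is covered by left multiplication by $\lambda(r)\varepsilon_u$. As $|p'|<L$, this vanishes on a summand $p'B$ of the kernel unless $u=p'z'$. In that case it is
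$$\lambda(p')b\longmapsto\lambda(rp')\varepsilon_{z'}b.$$
Suppose this map is nonzero, so that $\varepsilon_{z'}\neq0$. Its image is killed by $\lambda(q)$, so $\lambda(qrp')\varepsilon_{z'}=0$, which forces $qrp'\in I$. Therefore left multiplication by $r$ is a homomorphism $\mu:p'A\to\Omega(qA)$. Our map equals $G(\mu)\theta_{p',z'}$ and is liftable.

**Density.** By Lemma 2.1, $G$ is fully faithful. By (S2), its essential image is thick. On simple modules, $GS_i=\bigoplus_{s(u)=i}S_u$. So the image contains every simple $B$-module and is the whole category. ∎

## 4. Proof of Theorem A

In this section $B$ is any locally truncated algebra. Define $H$ and $\Phi$ from $(\Delta,\ell)$ as in §1, and put $\mathcal S=D^b(H)[\Phi^{-1}]$.

**Theorem 4.1.** *There is a triangle functor $F:D^b(H)\to D^{\mathbb Z}_{sg}(B)$, with $\langle1\rangle F\Phi\cong F$, such that $\bar F(X,d)=FX\langle d\rangle$ defines a triangle equivalence $\mathcal S\to D^{\mathbb Z}_{sg}(B)$.*

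Theorem A follows from this, Proposition 3.1, (S3) and Lemma 2.2(ii).

*Proof.* **Step 1: construction.** Let $\mathcal E$ be the category of projective modules over $\prod_uK\mathbb A_{\ell(u)}$. Its indecomposables are $E(u,j)$ for $1\le j\le\ell(u)$, with canonical maps as before and $E(u,0)=0$. Thus $E(u,\ell(u))$ is nonzero in $\mathcal E$.

There are no nonzero maps from $E(u,j)$, $j<\ell(u)$, to any $E(v,\ell(v))$. So in every complex the summands with $j<\ell(u)$ form a subcomplex, and this gives a semiorthogonal decomposition. Hence setting all $E(u,\ell(u))$ equal to zero identifies
$$K^b(\mathcal E)/\operatorname{thick}\{E(u,\ell(u))\}=D^b(H).$$

Define additive endofunctors of $\mathcal E$ by
$$\Pi E(u,j)=E(u,\ell(u)),\qquad RE(u,j)=\bigoplus_{a:u\to v}E(v,j-1)\qquad(j\geq1).$$
Here $\Pi$ sends canonical maps to identities, and $R$ sends them to canonical maps. Condition (3.3) ensures that $R$ is defined. The canonical maps form a natural transformation $\Pi\to\mathrm{id}$. For a complex $X$, put $\Theta X=\operatorname{Cone}(\Pi X\to X)$, with inclusion $k:X\to\Theta X$. The functor $R\Theta$ sends $E(u,\ell(u))$ to a contractible complex. It therefore descends to $D^b(H)$, where it is the functor $\Phi$ of (1.1).

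Let $P:\mathcal E\to\operatorname{mod}^{\mathbb Z}B$ send $E(u,j)$ to
$$P(u,j)=e_uK\Delta/e_u\mathfrak m^j,$$
and canonical maps to projections. Since $P(u,\ell(u))=e_uB$, it induces a triangle functor $F:D^b(H)\to D^{\mathbb Z}_{sg}(B)$.

Left multiplication by the arrows gives a natural exact sequence
$$0\to PRX\langle1\rangle\xrightarrow{\ \iota_X\ }PX\to\operatorname{top}PX\to0.$$
Consider the natural chain maps
$$PR\Theta X\langle1\rangle\xrightarrow{\ \iota_{\Theta X}\ }P\Theta X\xleftarrow{\ Pk\ }PX.$$
The first is a quasi-isomorphism, because $P\Pi X\to PX$ is an isomorphism on tops. The second is injective with perfect cokernel $P\Pi X[1]$. So $\eta=(Pk)^{-1}\iota_{\Theta X}$ is an isomorphism of triangle functors $\langle1\rangle F\Phi\to F$. It defines the triangle functor $\bar F$, which sends the canonical isomorphism $(\Phi X,d+1)\to(X,d)$ to $\eta\langle d\rangle$.

For a bounded complex $X$ over $\mathcal E$, define
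$$i_X:(RX,d+1)\xrightarrow{Rk}(\Phi X,d+1)\cong(X,d).$$
Naturality of $\iota$ gives
$$\bar F(i_X)=\iota_X\langle d\rangle.\tag{4.1}$$
The cone of $Rk$ is $R\Pi X[1]$. So $i_X$ is invertible whenever $\Pi X$ is contractible.

**Step 2: syzygies in $\mathcal S$.** For $0\le x\le y\le\ell(u)$, let $C(u;x,y)$ be the complex $E(u,y)\to E(u,x)$ in degrees $0,1$. If $x\ge1$, then $\Pi C(u;x,y)$ is contractible. Thus $Rk$ is an isomorphism
$$\bigoplus_{a:u\to v}C(v;x-1,y-1)\xrightarrow{\ \sim\ }\Phi C(u;x,y).\tag{4.2}$$
Applying $i$ a total of $x$ times gives
$$\bigoplus_{s(w)=u,\ |w|=x}\big(E(t(w),y-x),\,d+x\big)\xrightarrow{\ \sim\ }(C(u;x,y),d).\tag{4.3}$$
By (4.1), $\bar F$ sends (4.3) to the inclusion of the kernel of $P(u,y)\to P(u,x)$, shifted by $\langle d\rangle$.

Call a finite direct sum of objects $(E(u,j),d)$, $1\le j\le \ell(u)$, *standard*. For standard $X$, the object $\bar FX$ is given by a module, and this module is zero only for the empty sum. Every object of $D^b(H)$ is a sum of shifts of complexes $C(u;x,y)$. So by (4.3), every object of $\mathcal S$ is a sum of shifts of standard objects.

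In the triangle
$$C(u;j,\ell(u))\to E(u,\ell(u))\to E(u,j)\to C(u;j,\ell(u))[1],$$
the second term vanishes in $D^b(H)$. Combining this with (4.3), we obtain for each standard $X$ a standard $X'$ and an isomorphism $X\to X'[1]$. By construction $\bar FX'=\Omega\bar FX$ as modules, and $\bar F$ sends this isomorphism to $\partial$, up to sign. Iterating gives $X\cong X^{(n)}[n]$. In particular, any two objects of $\mathcal S$ are isomorphic to $X[n]$ and $Y[n]$ for some standard $X,Y$ and a common $n$.

**Step 3: $\bar F$ is an equivalence.** Let $X$ be standard and suppose that $\bar FX$ has finite projective dimension. Then the module $\bar FX^{(n)}=\Omega^n\bar FX$ is zero for some $n$. So $X^{(n)}$ is the empty sum and $X=0$. Thus $\bar F$ sends nonzero objects to nonzero objects.

By (2.1) and Step 2, fullness reduces to lifting homomorphisms
$$P(u,j)\langle d\rangle\to P(v,j')\langle d'\rangle.$$
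If no path of length $j$ starts at $u$, the source is projective and there is nothing to prove. Otherwise the homomorphisms are spanned by the maps $e_u\mapsto w$, where $w$ is a path from $v$ to $u$ of length $m=d-d'$ with $0<j'-m\le j$. Such a map is the projection $P(u,j)\to P(u,j'-m)$ followed by $m$ components of $\iota$. It is in the image of $\bar F$ by (4.1).

By Lemma 2.1, $\bar F$ is fully faithful. Its essential image is a triangulated subcategory containing all graded simple modules $P(u,1)\langle d\rangle$. So $\bar F$ is dense. ∎

## 5. Proof of Theorem B

The implications (5)⇒(2) and (4)⇒(3) are clear, and (2)⇒(3) follows from (S3).

**(3)⇒(1).** Every core vertex is reachable from an oriented cycle. So if (1) fails, some vertex $p$ on an oriented cycle has two outgoing arrows in the core. Let that cycle have $n$ arrows and weight $d$. Applying (2.3) $n$ times gives
$$M_p\cong M_p\langle d\rangle[n]\oplus Y,\qquad Y\ne0.$$
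Hence $\operatorname{End}(M_p)$ is infinite-dimensional.

**(1)⇒(4),(5).** Assume (1). A core vertex $p$ starts a unique infinite path $p=p_0\to p_1\to\cdots$ in $\Sigma(A)$, and $p\mapsto p_1$ permutes the core. In the singularity category, $\partial$ gives isomorphisms $pA\cong p_nA[n]$, since the other summands vanish. So every object is a sum of (degree shifts of) modules $pA$ with $p$ in the core.

The infinite path $\omega(p)=p_0p_1p_2\cdots$ of $Q$ is purely periodic. Let $c(p)$ be its primitive period, taken up to rotation. Let $\mathscr C$ be the set of all $c(p)$.

**Lemma 5.1.** *Let $p,q$ be core vertices. In the singularity category, $\operatorname{Hom}(pA,qA)$ is spanned by morphisms corresponding, for some $n$, to left multiplication $p_nA\to q_nA$ by a path $r$, where $rp_n\notin I$ begins with $q_n$. It is zero if $c(p)\ne c(q)$.*

*Proof.* By (2.1) and Lemma 2.2(i), the space is spanned by morphisms represented by maps $p_{n-1}\mapsto q_{n-1}r$. Such a map is covered by left multiplication by $r$. This sends $p_nA$ either to zero or into the single summand of $\Omega(q_{n-1}A)$ containing the path $rp_n$. If the morphism is nonzero, that summand is $q_nA$, so $rp_n=q_nr'$. This proves the first claim.

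Repeating the argument gives $r'p_{n+1}=q_{n+1}r''$, and so on. Hence $r\,\omega(p_n)=\omega(q_n)$, and $c(p)=c(q)$. ∎

Thus the singularity category is a product of triangulated subcategories indexed by $\mathscr C$.

**Step 1: reduction to a Nakayama algebra.** For $c\in\mathscr C$, let $Z_c$ be an oriented cycle with $|c|$ arrows, mapped to $Q$ so as to spell $c$. Put $Z=\bigsqcup_cZ_c$ and
$$N=\prod_cN_c=KZ/(\text{paths whose image lies in }I).$$

Enlarge $Q\sqcup Z$ to a backward covering $Q'$ of $Q$ as follows. Let $z$ be a vertex of $Z$, and let $\beta$ be an arrow of $Q$ ending at the image of $z$. Unless $\beta$ is the image of the arrow of $Z$ ending at $z$, add an arrow over $\beta$ from $s(\beta)\in Q$ to $z$. No arrow of $Q'$ leaves $Z$. Let $B'$ be the pullback of $A$.

For $p$ in the core, $\omega(p)$ has one lift inside the copy of $Q$. It has exactly one lift inside $Z$, because the cycles in $\mathscr C$ are primitive and pairwise inequivalent. There are no other lifts. Indeed, a lift that meets $Z$ stays there, so it eventually agrees with the lift inside $Z$. It then agrees with it everywhere, by unique backward lifting. Let $p^Q$ and $p^Z$ be the lifts of $p$ with which these two lifts begin.

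An infinite path in $\Sigma(B')$ is an infinite path in $\Sigma(A)$ together with a lift of its concatenation. Therefore:

* the core of $\Sigma(B')$ consists of two disjoint copies, $\{p^Q\}$ and $\{p^Z\}$, of the core of $\Sigma(A)$;
* the second copy is the core of $\Sigma(N)$;
* every other lift of a core vertex generates a $B'$-module of finite projective dimension.

So $B'$ and $N$ satisfy (1). By Lemma 5.1, the singularity category of $B'$ is the product of the subcategory generated by the $p^QB'$ and the subcategory generated by the $p^ZB'$. The inclusion $\operatorname{mod}N\to\operatorname{mod}B'$ preserves projectives, as no arrow leaves $Z$. By (S4) and Lemma 2.2(ii), it identifies the singularity category of $N$ with the second factor.

Let $G'$ be $-\otimes_AB'$ followed by projection onto this factor. By (3.1), $G'(pA)=p^ZN$. So $G'$ is dense and sends nonzero objects to nonzero objects. It sends the isomorphism $pA\cong p_nA[n]$ to $p^ZN\cong p_n^ZN[n]$.

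To prove fullness, take a left multiplication $p_n^ZN\to q_n^ZN$ by a path $\tilde r$, as in Lemma 5.1. Left multiplication by the image $r$ of $\tilde r$ maps $p_nA$ to $q_nA$. Since $\lambda(r)p_n^Z=\tilde rp_n^Z$, the functor $G'$ sends it to the given map. By Lemma 2.1, $G'$ is an equivalence.

**Step 2: reduction to a self-injective algebra.** Fix $c$ and put $n=|c|$. Number the vertices of $Z_c$ consecutively by $\mathbb Z/n\mathbb Z$. Define $f:\mathbb Z\to\mathbb Z$ by $f(i)=i+\dim e_iN_c$. For $i\le j$, the path from $i$ of length $j-i$ is nonzero exactly when $j<f(i)$. The map $f$ is weakly increasing and $f(i+n)=f(i)+n$.

Let $U=\bigcap_mf^m(\mathbb Z)$, the set of integers whose class modulo $n$ is periodic under $f$. Then $f$ permutes $U/n\mathbb Z$, so it is an increasing bijection of $U$. It therefore moves every element of $U$ forward by the same number $b_c$ of places. Put $a_c=|U/n\mathbb Z|$ and $e=\sum_{y\in U/n\mathbb Z}e_y$. Then $N'_c=eN_ce$ is the self-injective Nakayama algebra on a cycle with $a_c$ vertices, with Loewy length $b_c$.

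For $i\in\mathbb Z$, let $y$ be the largest element of $U$ with $y\le i$. For $x\in U$, the conditions $x\le i<f(x)$ and $x\le y<f(x)$ are equivalent, because $f(x)\in U$. Hence $eN_ce_i\cong N_c'e_y$ as left modules. So the fully faithful functor $-\otimes_{N'_c}eN_c$ is exact. It preserves projectives, and (S4) applies.

A bi-infinite path in $\Sigma(N_c)$ cuts $\mathbb Z$ at points $x_k$ with $x_{k+2}=f(x_k)$. All these points lie in $U$. So each core vertex $p$ lies in $N'_c$, and $pN_c$ is the image of $pN'_c$. By Lemma 2.2(ii), the induced functor on singularity categories is an equivalence.

Finally, the arrows of $N'_c$ have positive degrees with sum $n$. Its graded modules are therefore representations of $n$ disjoint infinite lines, with all paths of length $b_c$ equal to zero. Happel's equivalence $\underline{\operatorname{mod}}^{\mathbb Z}K[t]/(t^b)\simeq D^b(K\mathbb A_{b-1})$ [Ha] now gives triangle equivalences
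$$D_{sg}(A)\simeq\prod_{c\in\mathscr C}\underline{\operatorname{mod}}\,N'_c,\qquad D^{\mathbb Z}_{sg}(A)\simeq\prod_{c\in\mathscr C}D^b(K\mathbb A_{b_c-1})^{|c|}.\tag{5.1}$$
This proves Theorem B. ∎

## 6. Tilting and silting objects

An object $T$ is *tilting*, respectively *silting*, if it generates the category as a thick subcategory and $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$, respectively $i>0$. We work in $\mathcal S=D^b(H)[\Phi^{-1}]$.

### A combinatorial form of $\Phi$

Fix $u$ and put $\ell=\ell(u)$. Identify $D^b(K\mathbb A_{\ell-1})$ with $\underline{\operatorname{mod}}^{\mathbb Z}K[t]/(t^\ell)$ by $E(u,j)\mapsto K[t]/(t^j)$. For $x\le y\le x+\ell$, let $[x,y)_u$ be the uniserial module in degrees $x,\dots,y-1$. It is a zero object if $y=x$ or $y=x+\ell$. The others are the indecomposables, and they are pairwise non-isomorphic. We have $C(u;x,y)=[x,y)_u$ and $[x,y)[-1]=[y,x+\ell)$.

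For indecomposables, the space $\operatorname{Hom}([x,y),[x',y'))$ is $K$ if
$$x'\le x<y'\le y<x'+\ell,\tag{6.1}$$
and zero otherwise. The first three inequalities say that a nonzero module map exists. The last says that it does not factor through the projective cover. Taking the pushout along the injective hull shows that the cone of a nonzero morphism is $[x',x)\oplus[y-\ell,y')$.

Write $\Phi=\bigoplus_a\phi_a$ according to (1.1). Then $\Phi^n=\bigoplus_{|w|=n}\phi_w$, where $\phi_w$ is the composite along the path $w$. For $a:u\to v$ define
$$\psi_a(j+m\ell(u))=j-1+m\ell(v)\qquad(1\le j\le\ell(u),\ m\in\mathbb Z).$$
This map $\mathbb Z\to\mathbb Z$ is weakly increasing by (3.3).

**Lemma 6.1.** *We have $\phi_a[x,y)_u\cong[\psi_ax,\psi_ay)_v$. For a nonzero $g:[x,y)_u\to[x',y')_u$, we have $\phi_ag\neq0$ if and only if the images of $x,y,x',y'$ under $\psi_a$ satisfy (6.1) with $\ell=\ell(v)$.*

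*Proof.* For $1\le x<y\le\ell(u)$, the first claim is the $a$-component of (4.2). Every indecomposable is a shift of such an object, and the formula is compatible with shifts.

Write bars for images under $\psi_a$. If the inequalities fail, the Hom space containing $\phi_ag$ is zero. Suppose that they hold and that $\phi_ag=0$. Then the nonzero object $[\bar x',\bar y')$ is a summand of the cone
$$[\bar x',\bar x)\oplus[\bar y-\ell(v),\bar y').$$
This is impossible, since $\bar x<\bar y'$ and $\bar y-\ell(v)<\bar x'$. ∎

Let $V$ be the finite set of all $[x,y)_u$ with $1\le x<y\le\ell(u)$, and let $\nu=|V|$. It represents the indecomposables of $D^b(H)$ up to shift. For $X,Y\in V$ there is at most one integer $\delta=\delta(X,Y)$ with $\operatorname{Hom}(X,Y[\delta])\neq0$. Indeed, (6.1) allows only $\delta=0$ with $x'\le x$, or $\delta=1$ with $x<x'$.

Call $(X,Y)$ *persistent* if some $g:X\to Y[\delta]$ has $\Phi^{\nu^2}g\ne0$. Define a weighted quiver $\Gamma$ with vertex set $V\times V$. For each pair of arrows $a,b$ of $\Delta$ with $\phi_aX\cong X'[m]$ and $\phi_bY\cong Y'[m']$, it has an arrow $(X,Y)\to(X',Y')$ of weight $m-m'$. Put
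$$\operatorname{Deg}(X,Y)=\{\operatorname{weight}(\gamma)+\delta(X',Y')\},$$
where $\gamma$ runs over the paths in $\Gamma$, trivial ones included, from $(X,Y)$ to a persistent vertex $(X',Y')$. By Lemma 6.1, these data depend only on $(\Delta,\ell)$.

**Lemma 6.2.** *For $X,Y\in V$, we have $\operatorname{Hom}_{\mathcal S}((X,0),(Y,0)[i])\ne0$ if and only if $i\in\operatorname{Deg}(X,Y)$.*

*Proof.* We first show that a morphism $g:X\to Y[\delta]$ with $\Phi^{\nu^2}g\neq0$ is nonzero in $\mathcal S$. Choose $w$ of length $\nu^2$ with $\phi_wg\ne0$. Two distinct prefixes $w_1$ and $w_1w_2$ of $w$ give the same source and target up to shifts. Since $\delta$ is unique and the Hom space is one-dimensional, $\phi_{w_1w_2}g$ is isomorphic to a shift of $\phi_{w_1}g$. So $\phi_{w_1w_2^k}g\ne0$ for all $k$, as required.

The space in the lemma is spanned by the classes of morphisms $\phi_wX\to\phi_{w'}Y[i]$ with $|w|=|w'|$. When both objects are nonzero, they are $X'[m]$ and $Y'[m'+i]$ for a path in $\Gamma$ of weight $m-m'$ ending at $(X',Y')$. By the first paragraph, such a morphism with nonzero class exists exactly when $(X',Y')$ is persistent and $m'+i-m=\delta(X',Y')$. ∎

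### The criterion

**Theorem 6.3.** *$D^{\mathbb Z}_{sg}(A)$ has a tilting object if and only if there are a subset $W\subseteq V$ and a function $h:W\to\mathbb Z$ such that:*

* **(T1)** *for all $X,Y\in W$, every $i\in\operatorname{Deg}(X,Y)$ satisfies $i=h(Y)-h(X)$;*
* **(T2)** *$\operatorname{thick}\Phi^nW=\operatorname{thick}\Phi^nV$ in $D^b(H)$ for $n=3^\nu$.*

*In that case $\bigoplus_{X\in W}(X[h(X)],0)$ is tilting. The same holds for silting objects, with $i\le h(Y)-h(X)$ in (T1). Both criteria are decidable and independent of $K$.*

*Proof.* After a degree shift, any object of $\mathcal S$ has the form $(T,0)$. Decompose $T$ into shifts of elements of $V$. Discard repetitions and the summands that vanish in $\mathcal S$. If $(T,0)$ is silting, no element of $V$ now occurs with two different shifts. So it suffices to consider the objects displayed in the theorem. For these, Lemma 6.2 shows that the Hom-vanishing condition is (T1).

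It remains to show that generation is equivalent to (T2). Put
$$\mathcal T_n=\operatorname{thick}\Phi^nW\ \subseteq\ \mathcal U_n=\operatorname{thick}\Phi^nV.$$
Thick subcategories of $D^b(H)$ are determined by subsets of $V$. In particular, the decreasing sequence $\mathcal U_n$ stabilizes.

An object $(Y,d)$ lies in $\operatorname{thick}(W,0)$ if and only if $\Phi^{n-d}Y\in\mathcal T_n$ for all large $n$. Indeed, the objects with this property form a thick subcategory containing $(W,0)$. Conversely, $(-,n)$ maps $\mathcal T_n$ into $\operatorname{thick}(W,0)$.

If $(W,0)$ generates, taking $d=0$ and $Y\in V$ gives $\mathcal T_n=\mathcal U_n$ for large $n$. Conversely, this equality gives $\Phi^{n-d}Y\in\mathcal U_{n-d}=\mathcal U_n=\mathcal T_n$ for large $n$, so $(W,0)$ generates. The pair $(\mathcal T_n,\mathcal U_n)$ determines the next pair and takes at most $3^\nu$ values. Equality persists once it holds. So it holds for large $n$ if and only if it holds for $n=3^\nu$.

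For decidability, there are finitely many subsets $W$. The supremum and infimum of $\operatorname{Deg}(X,Y)$, possibly infinite, are computed by the Bellman–Ford algorithm on $\Gamma$. Then (T1) is a finite system of bounds on the differences $h(Y)-h(X)$, which the same algorithm decides. The inclusion of any thick subcategory of $D^b(H)$ has a right adjoint [Kr], so a thick subcategory is determined by its right orthogonal. Thus (T2) is decided by Lemma 6.1 and (6.1). No step involves $K$. ∎

The next proposition completes the proof of Theorem C. The *mean weight* of an oriented cycle in $\Sigma(A)$ is its weight divided by its number of arrows.

**Proposition 6.4.** *If $D^{\mathbb Z}_{sg}(A)$ has a silting object, then in each connected component of the core all oriented cycles have the same mean weight.*

*Proof.* By dévissage from the silting object, $\operatorname{Hom}(X,Y[i])=0$ for $i\gg0$, for any fixed $X,Y$.

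Suppose that a core vertex $q$ is reachable from two cycles, with $n_1,n_2$ arrows and weights $d_1,d_2$. By (2.3), there are objects $X_j$ having $M_q\langle kd_j\rangle[kn_j]$ as a summand for every $k\ge0$. So the nonzero object $M_q\langle kd_1d_2\rangle$ is a summand of both $X_1[-kd_2n_1]$ and $X_2[-kd_1n_2]$. For $X=X_1\oplus X_2$ we get
$$\operatorname{Hom}(X,X[k\,|d_2n_1-d_1n_2|])\neq0\quad\text{for all }k\geq 0.$$
Hence $d_1/n_1=d_2/n_2$.

We may therefore assign to each core vertex the mean weight of any cycle from which it is reachable. This function is constant along arrows, hence on connected components. ∎

## 7. Examples

**7.1. Type $\mathbb A$ with no non-projective Gorenstein projectives.** Let $Q$ have a loop $x$ at $1$ and arrows $\beta:1\to2$ and $\gamma:2\to1$. Let $I=(x^3,x^2\beta,\beta\gamma)$. The core is $x\rightleftarrows x^2$, so (5.1) gives
$$D^{\mathbb Z}_{sg}(A)\simeq D^b(K\mathbb A_2),\qquad D_{sg}(A)\simeq\underline{\operatorname{mod}}\,K[x]/(x^3).$$
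The syzygy quiver also has arrows $x\to x\beta$ and $x^2\to\beta$, so there are no perfect paths in the sense of [CSZ]. By [CSZ, Theorem 4.1], every Gorenstein projective module is projective. Thus [LZ] does not apply, and the categories computed in [HU] are zero.

**7.2. Truncated path algebras.** Let $A=KQ/\mathfrak m^\ell$, with $Q$ any finite quiver and $\ell\ge2$. Theorem 4.1 and §6 apply directly with $\Delta=Q$. By Lemma 6.1, every $\phi_a$ is the same autoequivalence $[x,y)\mapsto[x-1,y-1)$ of $D^b(K\mathbb A_{\ell-1})$. So no $\Phi^nH$ has self-extensions in nonzero degree, and (T2) holds because $H$ generates $D^b(H)$. Hence $(H,0)$ is a tilting object. Its endomorphism algebra is
$$K\mathbb A_{\ell-1}\otimes_K\varinjlim_n\prod_{v\in Q_0}\operatorname{End}_K(KQ_ne_v),$$
where $Q_n$ is the set of paths of length $n$, and the transition maps send a matrix unit $e_{w,w'}$ to $\sum_ae_{wa,w'a}$. For $\ell=2$ this is the kind of ultramatricial algebra found in [C1, Sm]. It is infinite-dimensional if, for example, $Q$ has two loops at one vertex.

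**7.3. No silting object.** Let $A=K\langle x,y\rangle/(x^2,xy,yx,y^3)$, a commutative algebra of dimension four. Its syzygy quiver has vertices $x,y,y^2$ and is strongly connected. The loop at $x$ has mean weight $1$, and the cycle $y\rightleftarrows y^2$ has mean weight $3/2$. By Proposition 6.4, $D^{\mathbb Z}_{sg}(A)$ has no silting object. So the tilting statement of [LZ] is false for general monomial algebras, while Theorem A still describes the category.
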